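\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}[section]
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\power}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\pre}{{\downarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\be}{beh}
\DeclareMathOperator{\ind}{ind}

\title{Fixpoint Characterizations of Trace Metrics\\ for Arbitrary Trace Distances}
\author{Claude}
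\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beohar, Gurke, K\"onig and Messing used a Galois connection to characterize the directed trace metric of a transition system as a least fixpoint on the powerset of the state space. Their theorem concerns the pointwise distance on words. We extend it to arbitrary distances $D$ between words of equal length and find its exact limits. The powerset suffices if and only if $D$ obeys a recursion of the form $D(a\sigma,b\tau)=D(a,b)\vee h_a(D(\sigma,\tau))$. In general, subsets must be replaced by colourings of the state space, and the least number of colours is a Myhill-Nerode index $k$ of the balls of $D$. The resulting characterization is the coarsest possible. Whenever finitely many equations suffice, their optimal number for $n$ states is $k^n$ up to a polynomial factor. For the discounted sum with labels $0,\dots,m$ and discount $1/\beta$, finitely many suffice exactly when $\beta$ is a Pisot number or $\beta\ge m+1$.
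\end{abstract}

\section{Introduction}

A trace metric measures how well one system can imitate the runs of another. One chooses a distance $D$ on words and takes the directed Hausdorff distance between the two sets of traces \cite{afs,fl}. The choice of $D$ depends on the application. The pointwise distance records the worst single error, accumulating distances add the errors up, and the maximum-lead distance lets them cancel.

To reason about such a metric coinductively, one needs a fixpoint equation for it. Beohar, Gurke, K\"onig and Messing \cite{bgkm} derive such equations from modal logics, by transporting a logic function along a Galois connection. Their main new instance is the trace metric of the pointwise distance. It is the least fixpoint of an explicit function on distances between \emph{sets} of states, so the powerset construction survives the passage from equivalences to metrics. They leave other distances on words to future work. For those, the equations of Fahrenberg and Legay \cite{fl} use an auxiliary lattice as memory. We ask when the powerset suffices, and what has to replace it otherwise.

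The \emph{first} result answers the former question. The powerset suffices exactly for the distances of pointwise type, which are pointwise distances with a possibly non-linear discount (Theorem~\ref{thm:powerset}). If extending two words never brings them closer, the converse holds for all continuous one-step equations, whether or not they come from a logic (Theorem~\ref{thm:plain}).

The \emph{second} and main result covers every $D$. We define an index $\ind(D)\in\{2,3,\dots,\infty\}$ by counting left quotients of balls. There is a fixpoint characterization on colourings of the states with $j$ colours if and only if $\ind(D)\le j$ (Theorem~\ref{thm:main}). The behaviour function is explicit, works for arbitrary branching, and comes from the coarsest possible Galois connection. The pointwise distance has index $2$, which explains why subsets appear in \cite{bgkm}.

\emph{Third}, the index governs the size of all characterizations obtained from Galois connections, whatever their shape. Either infinitely many equations are needed on some finite state space, or the optimal number on $n$ states is $\ind(D)^n$ up to a polynomial factor (Theorem~\ref{thm:dimension}).

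\emph{Finally}, we compute the index of the Hamming, maximum-lead and discounted distances. Every possible value occurs. In the discounted case, finiteness depends on the arithmetic of the discount (Theorem~\ref{thm:discount}).

The proofs are collected in the appendix.

\section{Preliminaries}

\subsection*{Words and Distances}

We fix a non-empty alphabet $A$, which may be infinite. The empty word is $\varepsilon$, juxtaposition denotes concatenation of words or of sets of words, and $\pre M$ is the set of prefixes of words in $M$. For a set-valued map $L$ we put $L[Y]=\bigcup_{y\in Y}L(y)$. In $[0,1]$ the empty join is $0$, the empty meet is $1$, and $r\ominus s=\max\{0,r-s\}$.

A \emph{directed pseudo-metric} is a $[0,1]$-valued function of two arguments that vanishes on the diagonal and satisfies the triangle inequality. A \emph{trace distance} is a directed pseudo-metric $D$ on $A^*$ with $D(\sigma,\tau)=1$ whenever $|\sigma|\ne|\tau|$. We write
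\[
D(\sigma,M)=\bigwedge_{\tau\in M}D(\sigma,\tau),\qquad
D_H(M,M')=\bigvee_{\sigma\in M}D(\sigma,M').
\]
The trace distance studied in \cite{bgkm} is the \emph{pointwise} one, given by $D(a_1\cdots a_n,b_1\cdots b_n)=\bigvee_i d_A(a_i,b_i)$ for a metric $d_A$ on $A$.

\subsection*{Lattices, Galois Connections and Dimension}

A join-preserving map $\alpha$ between complete lattices has a right adjoint $\gamma$. The pair is a \emph{Galois connection} and satisfies $\alpha\gamma\alpha=\alpha$. The least fixpoint of a monotone function $f$ is $\mu f$. We use the standard transfer rule \cite[Theorem~3.2]{bgkm}: if $\alpha$ preserves joins and $\log,\be$ are monotone, then
\begin{equation}\label{eq:transfer}
\alpha\circ\log=\be\circ\,\alpha\quad\Longrightarrow\quad\alpha(\mu\log)=\mu\be .
\end{equation}

The \emph{dimension} $\dim\B$ of a complete lattice is the least $N\in\mathbb N$ such that there is an order embedding $\iota$ of $\B$ into a product of $N$ complete chains, and $\infty$ if there is none \cite{dm}. Such an $\iota$ has the monotone left inverse $\iota'(z)=\bigsqcup\{b\mid\iota(b)\sqsubseteq z\}$, and $\mu(\iota\circ f\circ\iota')=\iota(\mu f)$ for monotone $f$. So a fixpoint equation on a lattice of dimension $N$ can be written as $N$ monotone equations in linearly ordered variables.

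\begin{lemmarep}\label{lem:embed}
Let $f\colon\mathbb L\to\B$ and $g\colon\mathbb L\to\K$ be join-preserving maps between complete lattices, with $g$ surjective. If $f(\ell)\sqsubseteq f(\ell')$ always implies $g(\ell)\sqsubseteq g(\ell')$, then $\K$ order-embeds into $\B$.
\end{lemmarep}
\begin{proof}
The right adjoint $g'$ of $g$ satisfies $gg'=\mathrm{id}$. The map $fg'$ is monotone, and $fg'(v)\sqsubseteq fg'(w)$ implies $v=gg'(v)\sqsubseteq gg'(w)=w$.
\end{proof}

\subsection*{Transition Systems}

A \emph{transition map} is a function $\delta\colon Z\to\power(A\times X)$. It is a \emph{transition system} if $Z=X$, and then we write $x\xrightarrow{a}y$ for $(a,y)\in\delta(x)$. There is no restriction on branching. The projections of $\Delta\subseteq A\times X$ are $\lab(\Delta)$ and $\tgt(\Delta)$. The set $\Tr(x)$ consists of the labels of the finite paths from $x$. The \emph{trace metric} of $D$ is
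\[
d_T(X_1,X_2)=D_H(\Tr[X_1],\Tr[X_2])\qquad(X_1,X_2\subseteq X).
\]
We omit braces around singleton arguments.

\section{General Framework}

An arbitrary trace distance need not satisfy any recursion, so a real number is too small a truth value to define modalities. We use sets of words instead. A \emph{predicate of depth $n$} on $X$ is a map $L\colon X\to\power(A^n)$. The logical universe $\mathbb L_X$ is the lattice of all sets of predicates. A transition map $\delta\colon Z\to\power(A\times X)$ turns predicates on $X$ into predicates on $Z$ by
\[
\nxt_\delta L(z)=\bigcup_{(b,y)\in\delta(z)}bL(y),
\]
and it acts on sets of predicates elementwise. The logic function of a transition system is $\log(\F)=\{\one\}\cup\nxt_\delta\F$, where $\one(x)=\{\varepsilon\}$. Distances are read off by the join-preserving map
\[
\alpha_P\colon\mathbb L_X\to[0,1]^{\power(X)\times\power(X)},\qquad
\alpha_P(\F)(X_1,X_2)=\bigvee_{L\in\F}D_H(L[X_1],L[X_2]).
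\]
Note that $\alpha_P(\F)$ is determined by its values at the pairs $(x,Y)$ with $x\notin Y$.

A predicate $L$ of depth $n$ bundles the real-valued predicates $f_{\sigma,L}(x)=1-D(\sigma,L(x))$ for $\sigma\in A^n$. In these terms, $\alpha_P$ is the left adjoint used in \cite[Section~5.3]{bgkm}.

\begin{lemmarep}\label{lem:hm}
We have $\alpha_P(\mu\log)=d_T$ and
\[
\alpha_P(\F)(X_1,X_2)=\bigvee_{L\in\F}\bigvee_{\sigma}\Big(\bigvee_{x\in X_1}f_{\sigma,L}(x)\ominus\bigvee_{x\in X_2}f_{\sigma,L}(x)\Big).
\]
\end{lemmarep}
\begin{proof}
The set $\mu\log$ consists of the predicates $x\mapsto\Tr(x)\cap A^n$. Words of different lengths have distance $1$, which gives the first claim. The term in brackets is $D(\sigma,L[X_2])\ominus D(\sigma,L[X_1])$. It is at most $D_H(L[X_1],L[X_2])$ by the triangle inequality, and it equals $D(\sigma,L[X_2])$ if $\sigma\in L[X_1]$.
\end{proof}

\begin{definition}\label{def:char}
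A \emph{fixpoint characterization} for $D$ gives, for every set $X$, a complete lattice $\B_X$ and a join-preserving map $\alpha_X\colon\mathbb L_X\to\B_X$, such that $\alpha_X(\F)\sqsubseteq\alpha_X(\F')$ implies
\begin{enumerate}
\item[(C1)] $\alpha_P(\F)\le\alpha_P(\F')$, and
\item[(C2)] $\alpha_Z(\nxt_\delta\F)\sqsubseteq\alpha_Z(\nxt_\delta\F')$ for every $\delta\colon Z\to\power(A\times X)$.
\end{enumerate}
\end{definition}

Condition (C1) says that the behaviour universe $\B_X$ records the distances. Condition (C2) says that behaviour can be computed from the behaviour of the successors. For $Z=X$ it is the compatibility condition of \cite{bgkm}, applied to $\nxt_\delta$. As in that paper, the Galois connection is chosen independently of the transitions.

Let $\gamma$ be the right adjoint of $\alpha=\alpha_X$ and put $\be=\alpha\circ\log\circ\gamma$. Since $\alpha\gamma\alpha=\alpha$, the two conditions give $\alpha_P\gamma\alpha=\alpha_P$ and $\be\circ\,\alpha=\alpha\circ\log$. By \eqref{eq:transfer} we obtain the Hennessy-Milner theorem
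\[
d_T=\alpha_P(\mu\log)=\alpha_P(\gamma(\mu\be)).
\]
Decorating traces with further predicates of depth $0$ only joins a constant to $\be$. Symmetrizing $d=\alpha_P(\F)$ does not change Definition~\ref{def:char}, because $d(X_1,X_2)$ is the symmetrized distance between $X_1\cup X_2$ and $X_2$.

For lower bounds we need to know what every characterization must remember. A \emph{test} on $X$ is a triple $T=(x,\rho,K)$ with $x\in X$, $\rho\in A^*$ and $K\colon X\to\power(A^{|\rho|})$. Its values are
\[
\langle T,L\rangle=D_H\Big(\rho L(x),\bigcup_{y\in X}K(y)L(y)\Big),\qquad
\langle T,\F\rangle=\bigvee_{L\in\F}\langle T,L\rangle .
\]
When $X=\{0,\dots,n\}$, we write $K$ and $L$ as tuples.

\begin{lemmarep}\label{lem:test}
Every fixpoint characterization has the following properties.
\begin{enumerate}
\item If $\alpha_X(\F)\sqsubseteq\alpha_X(\F')$, then $\langle T,\F\rangle\le\langle T,\F'\rangle$ for all tests $T$.
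\item If predicates $L_1,\dots,L_s$ and tests $T_1,\dots,T_s$, where $s\ge2$, satisfy $\langle T_p,L_q\rangle<\langle T_p,L_p\rangle$ for all $p\ne q$, then $\dim\B_X\ge s$.
\end{enumerate}
\end{lemmarep}
\begin{proof}
(1) Let $T=(x,\rho,K)$ and $\ell=|\rho|$. If $\ell=0$, then $\langle T,\F\rangle=\alpha_P(\F)(x,\{y\mid K(y)\ne\emptyset\})$ and (C1) applies.

Otherwise let $Z'=\{(y,\kappa)\mid\kappa\in K(y)\}$ and $Z=Z'\cup\{*\}$. Associate the word $\rho$ with $*$ and the word $\kappa$ with $(y,\kappa)$. For $1\le t\le\ell$, let $\delta_t$ give each element of $Z$ one transition, labelled by the $t$-th letter of its word. For $t<\ell$ this transition is a loop. For $t=\ell$ it leads into $X$, from $*$ to $x$ and from $(y,\kappa)$ to $y$. Then $\nxt_{\delta_1}\cdots\nxt_{\delta_\ell}L$ maps $*$ to $\rho L(x)$ and $(y,\kappa)$ to $\kappa L(y)$. Hence
\[
\langle T,\F\rangle=\alpha_P(\nxt_{\delta_1}\cdots\nxt_{\delta_\ell}\F)(*,Z').
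\]
Apply (C2) $\ell$ times and then (C1).

(2) Put $u_p=\alpha_X(\{L_p\})$ and $v_p=\alpha_X(\{L_q\mid q\ne p\})$. Then $u_q\sqsubseteq v_p$ for $q\ne p$, while $u_p\not\sqsubseteq v_p$ by (1). In an embedding into a product of chains, each $p$ therefore has a coordinate in which $u_p>v_p$. If $p\ne q$ shared this coordinate, we would have $u_p>v_p\ge u_q>v_q\ge u_p$ there.
\end{proof}

\section{Powerset Case}

We first determine when $\alpha_P$ itself is a fixpoint characterization.

\begin{definition}
A trace distance is \emph{of pointwise type} if there are join-preserving maps $h_a\colon[0,1]\to[0,1]$ such that, for all $a,b\in A$, $\sigma\in A^*$ and $M\subseteq A^{|\sigma|}$,
\begin{equation}\label{eq:pw}
D(a\sigma,bM)=D(a,b)\vee h_a(D(\sigma,M)).
\end{equation}
\end{definition}

For finite $A$, it is equivalent to require $h_a(1)=1$ and \eqref{eq:pw} for singletons $M$.

\begin{theoremrep}\label{thm:powerset}
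The maps $\alpha_P$ form a fixpoint characterization if and only if $D$ is of pointwise type. In that case $d_T=\mu\be_P$ in every transition system, where $\be_P(d)(X_1,\emptyset)=1$ for $X_1\ne\emptyset$, and otherwise
\[
\be_P(d)(X_1,X_2)=\bigvee_{\substack{(a,x)\in\delta[X_1]\\ \Delta\subseteq\delta[X_2]}}
\Big(\bigwedge_{b\in\lab(\Delta)}D(a,b)\Big)\wedge h_a\big(d(x,\tgt(\delta[X_2]\setminus\Delta))\big).
\]
Moreover, $d_T$ is the logical distance of the real-valued logic with the constant $1$ and the modalities
\[
\nxt_af(x)=\bigvee_{(b,y)\in\delta(x)}(1-D(a,b))\wedge\big(1-h_a(1-f(y))\big).
\]
\end{theoremrep}
\begin{proof}
\emph{Sufficiency.} As in \cite{bgkm} we use the distributive law
\[
\bigwedge_{i\in I}(p_i\vee q_i)=\bigvee_{\Delta\subseteq I}\Big(\bigwedge_{i\in\Delta}p_i\wedge\bigwedge_{i\in I\setminus\Delta}q_i\Big).
\]
Let $\delta\colon Z\to\power(A\times X)$ and $Z_2\subseteq Z$, and let $L$ have depth $|\sigma|$. By \eqref{eq:pw} we have $D(a\sigma,aM)=h_a(D(\sigma,M))$, and therefore
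\begin{align*}
D(a\sigma,(\nxt_\delta L)[Z_2])
&=\bigwedge_{(b,y)\in\delta[Z_2]}\big(D(a,b)\vee D(a\sigma,aL(y))\big)\\
&=\bigvee_{\Delta\subseteq\delta[Z_2]}\Big(\bigwedge_{b\in\lab(\Delta)}D(a,b)\Big)\wedge h_a\big(D(\sigma,L[\tgt(\delta[Z_2]\setminus\Delta)])\big).
\end{align*}
Take the join over $(a,x)\in\delta[Z_1]$, $L\in\F$ and $\sigma\in L(x)$. Since $h_a$ preserves joins, $\alpha_P(\nxt_\delta\F)(Z_1,Z_2)$ is the expression displayed in the theorem, evaluated at $d=\alpha_P(\F)$. This expression is monotone in $d$, so (C2) holds. Condition (C1) is trivial. The value $\alpha_P(\{\one\})(X_1,X_2)$ is $1$ if $X_1\ne\emptyset=X_2$ and $0$ otherwise. Thus $\alpha_P\circ\log=\be_P\circ\,\alpha_P$, and $d_T=\mu\be_P$ by \eqref{eq:transfer}.

For $\sigma=a_1\cdots a_n$, induction with \eqref{eq:pw} gives $\nxt_{a_1}\cdots\nxt_{a_n}1(x)=1-D(\sigma,\Tr(x))$. The claim about the logic now follows from Lemma~\ref{lem:hm}.

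\emph{Necessity.} Consider a pair $(\sigma,M)$ with $M\subseteq A^{|\sigma|}$, and a non-empty family of such pairs $(\sigma_i,M_i)$. We claim that
\begin{equation}\label{eq:cover}
D(\sigma,M)\le\bigvee_iD(\sigma_i,M_i)\quad\Longrightarrow\quad D(a\sigma,bM)\le\bigvee_iD(a\sigma_i,bM_i).
\end{equation}
On $X=\{0,1\}$, let $\F=\{(\{\sigma\},M)\}$, and let $\F'$ consist of $(\emptyset,\{\varepsilon\})$ and all $(\{\sigma_i\},M_i)$. Then $\alpha_P(\F')$ is $1$ at every pair $(x,Y)$ with $x\notin Y$, except possibly at $(0,\{1\})$. So the premise gives $\alpha_P(\F)\le\alpha_P(\F')$. Lemma~\ref{lem:test}(1) with the test $(0,a,(\emptyset,\{b\}))$ gives the conclusion.

Define the join-preserving map
\[
h_a(r)=\bigvee_{0\le s<r}\ \bigwedge\{D(a\sigma',aM')\mid M'\subseteq A^{|\sigma'|},\ D(\sigma',M')>s\}.
\]
Let $r=D(\sigma,M)$. Clearly $h_a(r)\le D(a\sigma,aM)$. We show the converse. If $r=0$, apply \eqref{eq:cover} with $b=a$ to the one-element family $(\varepsilon,\{\varepsilon\})$. If $r>0$, let $\eta>0$ and choose for each $s<r$ a pair with $D(\sigma_s,M_s)>s$ and $D(a\sigma_s,aM_s)\le h_a(r)+\eta$. Then \eqref{eq:cover} gives $D(a\sigma,aM)\le h_a(r)+\eta$. Hence $D(a\sigma,aM)=h_a(D(\sigma,M))$.

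Now let $X=\{0,1,2\}$, and let $\mathcal M$ consist of all predicates of depth $0$ other than $(\{\varepsilon\},\emptyset,\emptyset)$. Then $\alpha_P(\mathcal M)$ is $1$ at every pair $(x,Y)$ with $x\notin Y$, except at $(0,\{1,2\})$. So $\mathcal M\cup\{(\{\sigma\},M,\emptyset)\}$ and $\mathcal M\cup\{(\{\sigma\},\emptyset,M)\}$ have the same image under $\alpha_P$. The test $(0,a,(\emptyset,\{a\},\{b\}))$ has value $D(a,b)$ on $\mathcal M$. By Lemma~\ref{lem:test}(1),
\[
D(a,b)\vee D(a\sigma,aM)=D(a,b)\vee D(a\sigma,bM).
\]
Finally, \eqref{eq:cover} with $(\varepsilon,\{\varepsilon\})$ on the left gives $D(a,b)\le D(a\sigma,bM)$. This proves \eqref{eq:pw}.
\end{proof}

\begin{example}
For $h_a=\mathrm{id}$ we recover the behaviour function and the modalities of \cite{bgkm}. Two further instances are the discounted pointwise distance $\bigvee_i\lambda^{i-1}d_A(a_i,b_i)$, with $0<\lambda<1$ and $d_A\le\frac12$, and the Cantor distance $1/(1+\min\{i\ge1\mid a_i\ne b_i\})$. For $r\le\frac12$ take $h_a(r)=\lambda r$ and $h_a(r)=r/(1+r)$, respectively. For $r>\frac12$ take $h_a(r)=1$.
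\end{example}

One might hope to get around the converse by writing down an equation for $d_T$ directly. A \emph{one-step equation} is a family of $[0,1]$-valued maps $\Phi_{\Delta_1,\Delta_2}$, each defined on the directed pseudo-metrics on $\power(\tgt(\Delta_1\cup\Delta_2))$, such that
\[
d_T(X_1,X_2)=\Phi_{\delta[X_1],\delta[X_2]}(\text{the restriction of $d_T$ to sets of successors})
\]
for all non-empty $X_1,X_2$ in all transition systems. It is \emph{continuous} if these maps are monotone and preserve joins of non-empty chains.

\begin{theoremrep}\label{thm:plain}
Assume that $D(\sigma,\tau)\le D(\sigma a,\tau b)$ for all $\sigma,\tau,a,b$. If $d_T$ satisfies any one-step equation, then $D(a\sigma,b\tau)=D(a,b)\vee D(a\sigma,a\tau)$. It satisfies a continuous one if and only if $D$ is of pointwise type.
\end{theoremrep}
\begin{proof}
For $D$ of pointwise type, $\be_P$ provides a continuous one-step equation. Conversely, let $\Phi$ be a one-step equation and fix $c\in A$. Every non-empty prefix-closed language $P$ is the trace set of the root of a tree. By assumption, $D(w,P)$ does not decrease when $w$ is extended. So in the systems below, only maximal traces of the first argument matter.

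\emph{Step 1.} Let $d_r$ be the directed Hausdorff lifting of the distance on $\{x',y'\}$ with $d(x',y')=r$ and $d(y',x')=1$. Put $F_{ab}(r)=\Phi_{\{(a,x')\},\{(b,y')\}}(d_r)$. For $\emptyset\ne M\subseteq A^{|\sigma|}$, consider $x\xrightarrow{a}x'$ and $y\xrightarrow{b}y'$ with $\Tr(x')=\pre\{\sigma\}$ and $\Tr(y')=\pre(Mc)$. The restriction of $d_T$ to $\power(\{x',y'\})$ is $d_r$ with $r=D(\sigma,M)$, and $d_T(x,y)=D(a\sigma,bM)$. Hence
\[
D(a\sigma,bM)=F_{ab}(D(\sigma,M)).
\]
In particular $D(a\tau,b\tau)=F_{ab}(0)=D(a,b)$. By induction on the length, $D(\sigma c,\tau c)=D(\sigma,\tau)$.

\emph{Step 2.} Let $|\sigma|=|\tau|$. Consider $x\xrightarrow{a}x'$, $y\xrightarrow{b}y_1$ and $y\xrightarrow{b'}y_2$, where
\[
\Tr(y_1)=\pre\{\tau\},\qquad\Tr(y_2)=\pre\{\tau c\},\qquad
\Tr(x')=\pre\{\sigma c,\tau c\}\ \text{ or }\ \pre\{\sigma,\tau c\}.
\]
In both systems these three languages form a chain. The restriction of $d_T$ to sets of successors is thus determined by $d_T(y_2,y_1)=d_T(x',y_1)=1$ and $d_T(x',y_2)=D(\sigma,\tau)$, and it is the same in both. So the two values of $d_T(x,y)$ agree:
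\[
D(a\sigma,b'\tau)\vee D(a,b')=\big(D(a\sigma,b\tau)\wedge D(a\sigma,b'\tau)\big)\vee D(a,b').
\]
Hence $D(a\sigma,b'\tau)\le D(a,b')\vee D(a\sigma,b\tau)$ for all $b,b'$. Using this once with $b'=a$ and once with $b=a$ gives
\[
D(a\sigma,a\tau)\le D(a\sigma,b\tau)\le D(a,b)\vee D(a\sigma,a\tau).
\]
As $D(a,b)\le D(a\sigma,b\tau)$, the first claim follows. For words of different lengths it is trivial.

\emph{Step 3.} If $\Phi$ is continuous, then $h_a=F_{aa}$ preserves non-empty joins, and $h_a(0)=0$. Taking the meet over $\tau\in M$ in the first claim gives \eqref{eq:pw} for $M\ne\emptyset$. For $M=\emptyset$ we need $h_a(1)=1$. In the system of Step~1 take $b=a$, $\Tr(x')=\{\varepsilon,c\}$ and $\Tr(y')=\{\varepsilon\}$. Then $d_T(x,y)=1$ and the restriction of $d_T$ lies below $d_1$. Monotonicity gives $h_a(1)=1$.
\end{proof}

\section{General Case}

Sums of errors, discounted or not, violate the identity in Theorem~\ref{thm:plain}. We now find the replacement for the powerset, count the equations it needs, and apply the results to concrete distances.

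\subsection{Colourings}

A subset of $X$ is a colouring of $X$ with two colours. Write $[j]=\{1,\dots,j\}$. A fixpoint characterization is \emph{on $j$-colourings} if, for some complete lattice $\K$ and some $\K$-valued function $\theta$, we have $\B_X=\K^{X\times[j]^X}$ and
\begin{equation}\label{eq:colour}
\alpha_X(\F)(x,\pi)=\bigsqcup_{L\in\F}\theta\big(L(x),L[\pi^{-1}(1)],\dots,L[\pi^{-1}(j)]\big).
\end{equation}
The map $\alpha_P$ corresponds to $j=2$, $\K=[0,1]$ and $\theta(L_0,L_1,L_2)=D_H(L_0,L_1)$.

\begin{definition}[Index]
Given $\rho,\sigma\in A^*$ and $r\in[0,1]$, put
\[
Q(K)=\{\tau\in A^{|\sigma|}\mid\exists\kappa\in K\colon D(\rho\sigma,\kappa\tau)<r\}\qquad(K\subseteq A^{|\rho|}).
\]
Let $\Q(\rho,\sigma,r)$ be the set of all $Q(K)$. The \emph{index} $\ind(D)\in\mathbb N\cup\{\infty\}$ is the supremum of the sizes of the sets $\Q(\rho,\sigma,r)$.
\end{definition}

Thus $Q(K)$ is the left quotient by $K$ of the open ball of radius $r$ around $\rho\sigma$. For $r>0$ we have $\sigma\in Q(\{\rho\})$ and $Q(\emptyset)=\emptyset$, so $\ind(D)\ge2$. The map $Q$ preserves unions, and for $M\subseteq A^{|\sigma|}$,
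\begin{equation}\label{eq:quot}
D(\rho\sigma,KM)\ge r\iff Q(K)\cap M=\emptyset .
\end{equation}
Merging states can only bring a language closer to a given word. The next lemma says that some merge into $\ind(D)$ classes leaves the distance unchanged.

\begin{lemmarep}\label{lem:merge}
Let $\ind(D)\le j<\infty$. For $K\colon X\to\power(A^{|\rho|})$ and $L\colon X\to\power(A^{|\sigma|})$,
\[
D\Big(\rho\sigma,\bigcup_{y\in X}K(y)L(y)\Big)=
\max_{\pi\colon X\to[j]}D\Big(\rho\sigma,\bigcup_{i\in[j]}K[\pi^{-1}(i)]\,L[\pi^{-1}(i)]\Big).
\]
\end{lemmarep}
\begin{proof}
Each union on the right contains the union on the left, which gives $\ge$. Let $r$ be the left-hand side, and form $Q$ with respect to $\rho,\sigma,r$. Choose $\pi$ such that states $y$ of the same colour have the same set $Q(K(y))$. If $\pi(y)=i$, then $Q(K[\pi^{-1}(i)])=Q(K(y))$, and this set is disjoint from $L(y)$ by \eqref{eq:quot}. Hence $Q(K[\pi^{-1}(i)])$ is disjoint from $L[\pi^{-1}(i)]$ for every $i$. By \eqref{eq:quot} the term for $\pi$ is at least $r$.
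\end{proof}

We now construct the lattice of values. Let $C_j$ be the set of pairs $(\rho,K)$, where $K=(K_1,\dots,K_j)$ and $K_i\subseteq A^{|\rho|}$. For sets $L_0,\dots,L_j$ of words of one common length, define $\theta_j(L_0,\dots,L_j)\colon C_j\to[0,1]$ by
\[
\theta_j(L_0,\dots,L_j)(\rho,K)=D_H(\rho L_0,K_1L_1\cup\dots\cup K_jL_j).
\]
Let $\K_j$ be the complete lattice of all pointwise joins of these functions. It depends only on $D$ and $j$. Let $\alpha^j_X$ be given by \eqref{eq:colour} with $\theta=\theta_j$.

Vectors and matrices of languages are multiplied using union and concatenation. For $a\in A$ and a $j\times j$ matrix $\Lambda$ of subsets of $A$, put
\[
H_{a,\Lambda}(v)(\rho,K)=v(\rho a,K\Lambda).
\]
This map preserves joins and sends $\theta_j(L_0,\vec L)$ to $\theta_j(aL_0,\Lambda\vec L)$, so it acts on $\K_j$. For $\delta\colon Z\to\power(A\times X)$ and colourings $\pi$ of $Z$ and $\pi'$ of $X$, let $\Lambda(\pi,\pi')_{ii'}$ be the set of labels of transitions from $\pi^{-1}(i)$ to $\pi'^{-1}(i')$.

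\begin{theoremrep}\label{thm:main}
Let $D$ be any trace distance and $1\le j<\infty$. There is a fixpoint characterization on $j$-colourings if and only if $\ind(D)\le j$. In that case the following hold.
\begin{enumerate}
\item The maps $\alpha^j_X$ form such a characterization. In every transition system, $\alpha^j_X(\mu\log)$ is the least fixpoint of
\[
\be_j(e)(x,\pi)=\alpha^j_X(\{\one\})(x,\pi)\vee\bigvee_{(a,x')\in\delta(x)}\ \bigvee_{\pi'\colon X\to[j]}H_{a,\Lambda(\pi,\pi')}\big(e(x',\pi')\big).
\]
If $\pi^{-1}(1)=Y$, then $d_T(x,Y)$ is the value of $(\mu\be_j)(x,\pi)$ at $(\varepsilon,(\{\varepsilon\},\emptyset,\dots,\emptyset))$.
\item This characterization is the coarsest one. For every fixpoint characterization, on colourings or not, $\alpha_X(\F)\sqsubseteq\alpha_X(\F')$ implies $\alpha^j_X(\F)\le\alpha^j_X(\F')$, and the image of $\alpha^j_X$ order-embeds into $\B_X$.
\end{enumerate}
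\end{theoremrep}
\begin{proof}
\emph{Sufficiency and (1).} Let $\ind(D)\le j$. Since $j\ge2$, every $Y\subseteq X$ has the form $\pi^{-1}(1)$. The value of $\alpha^j_X(\F)(x,\pi)$ at $(\varepsilon,(\{\varepsilon\},\emptyset,\dots,\emptyset))$ is then $\alpha_P(\F)(x,Y)$. This gives (C1). For $\delta\colon Z\to\power(A\times X)$ we claim that
\begin{equation}\label{eq:step}
\alpha^j_Z(\nxt_\delta\F)(z,\pi)=\bigvee_{(a,x)\in\delta(z)}\ \bigvee_{\pi'\colon X\to[j]}H_{a,\Lambda(\pi,\pi')}\big(\alpha^j_X(\F)(x,\pi')\big).
\end{equation}
Both sides preserve joins in $\F$, so we may take $\F=\{L\}$. Fix $(\rho,K)\in C_j$ and put
\[
K'(y)=\bigcup\{K_{\pi(z')}\,b\mid z'\in Z,\ (b,y)\in\delta(z')\}.
\]
At $(\rho,K)$, the left-hand side of \eqref{eq:step} is
\[
\bigvee_{(a,x)\in\delta(z)}\ \bigvee_{\sigma\in L(x)}D\Big(\rho a\sigma,\bigcup_{y\in X}K'(y)L(y)\Big).
\]
The $i$-th entry of $K\Lambda(\pi,\pi')$ is $K'[\pi'^{-1}(i)]$. So the right-hand side is
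\[
\bigvee_{(a,x)\in\delta(z)}\ \bigvee_{\sigma\in L(x)}\ \bigvee_{\pi'}D\Big(\rho a\sigma,\bigcup_{i\in[j]}K'[\pi'^{-1}(i)]\,L[\pi'^{-1}(i)]\Big).
\]
The two agree by Lemma~\ref{lem:merge}. Equation \eqref{eq:step} gives (C2) and $\alpha^j_X\circ\log=\be_j\circ\,\alpha^j_X$. Now \eqref{eq:transfer} and Lemma~\ref{lem:hm} prove (1).

\emph{Proof of (2).} The number $\alpha^j_X(\F)(x,\pi)(\rho,K)$ is the value on $\F$ of the test $(x,\rho,y\mapsto K_{\pi(y)})$. Apply Lemma~\ref{lem:test}(1) and Lemma~\ref{lem:embed}.

\emph{Necessity.} Let $\alpha$ be a characterization of the form \eqref{eq:colour}, with arbitrary $\K$ and $\theta$. Suppose that $\Q(\rho,\sigma,r)$ has distinct elements $q_i=Q(K_i)$ for $0\le i\le j$. Let $X$ consist of a state $x$ and states $y_{s,i}$ for $s\in\{0,1\}$ and $0\le i\le j$. Define
\[
L(x)=\{\sigma\},\quad L(y_{s,i})=A^{|\sigma|}\setminus q_i,\qquad K(x)=\emptyset,\quad K(y_{s,i})=K_i .
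\]
By \eqref{eq:quot}, the test $T=(x,\rho,K)$ satisfies $\langle T,L\rangle\ge r$.

Fix a coordinate $(z,\pi)\in X\times[j]^X$. Choose $s$ such that $z$ is none of the $j+1$ states $y_{s,i}$. Two of these states have the same colour, say $y_{s,i}$ and $y_{s,i'}$, and we may assume $q_i\not\subseteq q_{i'}$. Obtain $L_{z,\pi}$ from $L$ by adding the words of $L(y_{s,i'})$ to $L(y_{s,i})$. This changes neither the value at $z$ nor the union over any colour class of $\pi$. So $L$ and $L_{z,\pi}$ contribute the same element of $\K$ to the coordinate $(z,\pi)$. But $L_{z,\pi}(y_{s,i})$ meets $q_i$, so $\langle T,L_{z,\pi}\rangle<r$.

The finite set $\F'$ of all $L_{z,\pi}$ therefore satisfies $\alpha_X(\{L\})\sqsubseteq\alpha_X(\F')$ and $\langle T,\F'\rangle<r\le\langle T,L\rangle$. This contradicts Lemma~\ref{lem:test}(1).
\end{proof}

The equation has the same shape as $\be_P$: one chooses a transition and then splits the successors. The split now has $j$ parts. By the converse direction, no enlargement of the value lattice can make up for a missing colour.

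\subsection{The Number of Equations}

Let $\dim_D(n)$ be the least dimension of $\B_X$ for $|X|=n$, taken over all fixpoint characterizations. If the index is finite, the minimum is attained by the image of $\alpha_X^{\ind(D)}$, by Theorem~\ref{thm:main}(2).

\begin{theoremrep}\label{thm:dimension}
Let $k=\ind(D)$.
\begin{enumerate}
\item If $k=\infty$, then $\dim_D(n)=\infty$ for all $n\ge3$.
\item If $k<\infty$ and $N=\dim\K_k$, then $\dim_D(n)\ge N$ for $n>k$, and for all $n\ge2$,
\[
k^{n-2}/n\ \le\ \dim_D(n)\ \le\ N\,n\,k^n .
\]
\end{enumerate}
Hence $\dim_D(n)$ is finite for all $n$ if and only if $k$ and $\dim\K_k$ are finite, and then $\dim_D(n)^{1/n}\to k$.
\end{theoremrep}
\begin{proof}
The upper bound holds because $\K_k^{X\times[k]^X}$ is a product of $nk^n$ copies of $\K_k$.

For $n>k$, take $X\supseteq\{0,\dots,k\}$ and regard tuples $(L_0,\dots,L_k)$ as predicates that are empty on the other states. Each value of $\theta_k$ is then the value of a test. Lemma~\ref{lem:test}(1) and Lemma~\ref{lem:embed}, applied to sets of such tuples, embed $\K_k$ into $\B_X$. So $\dim_D(n)\ge N$.

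For the other lower bounds, let $X=\{0,\dots,n-1\}$ and $\Q=\Q(\rho,\sigma,r)$, ordered by inclusion. For $q\in\Q^{n-1}$ choose $K_i$ with $Q(K_i)=q_i$, and put
\[
L_q=(\{\sigma\},A^{|\sigma|}\setminus q_1,\dots,A^{|\sigma|}\setminus q_{n-1}),\qquad
T_q=(0,\rho,(\emptyset,K_1,\dots,K_{n-1})).
\]
By \eqref{eq:quot}, $\langle T_q,L_{q'}\rangle\ge r$ if and only if $q\subseteq q'$ componentwise. By Lemma~\ref{lem:test}(2), $\dim_D(n)$ is at least the size of any finite antichain in $\Q^{n-1}$. For antichains of size one, note that $\B_X$ is not a singleton, by (C1).

If $|\Q|\ge s^2$, then $\Q$ contains an antichain $p_1,\dots,p_s$ or a chain $p_1\subset\dots\subset p_s$. In both cases the pairs $(p_i,p_{s+1-i})$ form an antichain in $\Q^2$. This proves (1).

If $|\Q|=k<\infty$, number its elements $0,\dots,k-1$ along a linear extension. Tuples in $\Q^{n-1}$ with the same sum of numbers form an antichain. There are at most $nk$ sums, so one of these antichains has at least $k^{n-2}/n$ elements.
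\end{proof}

\begin{example}
For the pointwise distance on $A=[0,1]$ with the Euclidean metric and $n\ge2$,
\[
n(2^{n-1}-1)\le\dim_D(n)\le n2^{n-1}.
\]
So the characterization of \cite{bgkm} is optimal up to $n$ equations, and the order $nk^n$ is attained. The upper bound counts the pairs $(x,Y)$ with $x\notin Y$.

For the lower bound, fix $1\ge r_1>\dots>r_n>\frac12$. For $x\notin Y\ne\emptyset$, let $L_{x,Y}$ be the predicate of depth $1$ with value $\{0,r_{|Y|}\}$ at $x$, value $\{0\}$ on $Y$, and value $\{0,\frac12\}$ elsewhere. Then $\alpha_P(\{L_{x',Y'}\})(x,Y)$ equals $r_{|Y'|}$ if $x=x'$ and $Y\subseteq Y'$, and is at most $\frac12$ otherwise. It is therefore largest exactly for $(x',Y')=(x,Y)$, and Lemma~\ref{lem:test}(2) applies.
\end{example}

\begin{example}\label{ex:infinite}
A finite index does not imply finite dimension. Let $A=\{0,1\}$, and let $w_1w_2\cdots$ be a sequence over $\{\frac12,1\}$ that contains every finite pattern. The balls of the distance $\bigvee\{w_i\mid a_i\ne b_i\}$ are products of sets of letters, so the index is $2$. The test $(0,0^\ell,(\emptyset,\{0^\ell\}))$ has value $w_{\ell+q}$ on $L_q=(\{0^s\},\{0^{q-1}10^{s-q}\})$. For each $p\le s$, some $\ell$ makes this value $1$ exactly when $q=p$. By Lemma~\ref{lem:test}(2), $\dim_D(2)=\infty$.
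\end{example}

\subsection{Accumulating Trace Metrics}

In this section $\sigma=a_1\cdots a_n$, $\tau=b_1\cdots b_n$, and $m\ge1$ is an integer. We begin with two undiscounted distances. The first shows that the hierarchy of Theorem~\ref{thm:main} is strict at every level.

\begin{propositionrep}\label{prop:hamming}
\mbox{}
\begin{enumerate}
\item For $|A|\ge2$, the Hamming distance $1\wedge\frac1m|\{i\mid a_i\ne b_i\}|$ has index $m+1$.
\item For $A=\{-1,0,1\}$, the maximum-lead distance $1\wedge\frac1m\max_{0\le i\le n}|\sum_{p\le i}(a_p-b_p)|$ has index $2^{2m-1}$.
\end{enumerate}
In both cases every $\K_j$ is finite. If the truncation $t\mapsto1\wedge t/m$ is replaced by $t\mapsto t/(1+t)$, both indices are infinite.
\end{propositionrep}
\begin{proof}
(1) Every $Q(K)$ is the set of words that differ from $\sigma$ in fewer than $t$ places, for some $t\in\{0,\dots,m\}$. For $r=1$ and $|\rho|,|\sigma|\ge m$, all these sets occur and are distinct.

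(2) Call the difference of the letter sums of $\rho$ and $\kappa$ the lead of $\kappa$. A non-empty set $Q(\{\kappa\})$ is determined by this lead $t$, and $|t|<m$. So there are at most $2^{2m-1}$ unions of such sets. Now take $r=1$, and let $\rho,\sigma$ be long words of zeros. Every lead $t$ with $|t|<m$ occurs with a non-empty quotient. Choose $\tau_t$ that moves the lead from $t$ up to $m-1$, then down to $1-m$, and then keeps it there. This word lies in the quotient for $t$ and in no other. So all unions are distinct.

In both cases $D$ takes finitely many values. Moreover, $D(\rho\sigma,\kappa\tau)$ depends on $(\rho,\kappa)$ only through $D(\rho,\kappa)$ and, in (2), through the lead when $D(\rho,\kappa)<1$. So all functions in $\K_j$ factor through one finite quotient of $C_j$ and take values in one finite set.

Without truncation, the balls include those of the truncated distances for every $m$.
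\end{proof}

For the discounted sum, fix a real $\beta>1$, let $A=\{0,\dots,m\}$, and put
\[
c(\sigma,\tau)=\sum_{i=1}^n\beta^{-i}|a_i-b_i|,\qquad W=\frac m{\beta-1},\qquad D=c/W .
\]
Let $S$ be the set of finite sums $\sum_{i\ge0}e_i\beta^i$ with $e_i\in\{0,\dots,m\}$. A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. We use a theorem of Feng \cite[Theorem~1.1]{feng}, which builds on work of Akiyama and Komornik \cite{ak}: the difference set $S-S$ is dense in $\mathbb R$ if and only if $\beta<m+1$ and $\beta$ is not a Pisot number. We also use two classical facts, proved in the introduction of \cite{feng}. If $\beta$ is a Pisot number, then $S-S$ is uniformly discrete. If $\beta\ge m+1$, then $(S-S)\cap(-1,1)=\{0\}$.

\begin{theoremrep}\label{thm:discount}
The discounted sum has index
\[
k=2+\sup_{t\in\mathbb R}|S\cap(t-W,t)| .
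\]
If $\beta$ is a Pisot number or $\beta\ge m+1$, then $k$ is finite, and the trace metric on $n$ states is given by $O(nk^n)$ fixpoint equations over the extended reals. In all other cases $k=\infty$. Then there is no characterization on $j$-colourings for any $j$, and $\dim_D(3)=\infty$.
\end{theoremrep}
\begin{proof}
\emph{The index.} Let $\ell=|\rho|$ and $t=\beta^\ell Wr$. For $\kappa\in A^\ell$ put $u(\kappa)=\beta^\ell c(\rho,\kappa)\in S$. Let $u(K)$ be the minimum of $u$ on $K$, with $u(\emptyset)=\infty$. Since $\beta^\ell c(\rho\sigma,\kappa\tau)=u(\kappa)+c(\sigma,\tau)$, we have
\[
Q(K)=\{\tau\mid c(\sigma,\tau)<t-u(K)\}.
\]
As $0\le c<W$, this set is empty if $u(K)\ge t$, and it is all of $A^{|\sigma|}$ if $u(K)\le t-W$. This gives $\ind(D)\le k$.

Conversely, let $P\subseteq S\cap(t-W,t)$ be finite. Translating $P$ and $t$ by a high power of $\beta$, we may assume $t\ge W$. Take $\rho=0^\ell$ with $\ell$ so large that $t\le\beta^\ell W$ and every element of $P$ has the form $u(\kappa)$. Put $r=t/(\beta^\ell W)$ and $\sigma=0^s$. Then $Q(\emptyset)=\emptyset$ and $Q(\{\rho\})=A^s$. For large $s$, each element of $P$ gives a quotient that contains $0^s$ and omits the word $m\cdots m$.

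It remains to see that these $|P|$ quotients are distinct. If $\beta>m+1$, then $W<1$ and $|P|\le1$. If $\beta\le m+1$, then $W\ge1$ and $\beta W=W+m$. So for each $v\in[0,W]$ there is $e\in A$ with $\beta v-e\in[0,W]$. Iterating this, every $v\in[0,W]$ lies within $W\beta^{-s}$ of some $c(0^s,\tau)$. Hence the quotients are distinct for large $s$, and $\ind(D)\ge2+|P|$.

\emph{The infinite case.} Suppose that $S-S$ is dense. Let $P\subseteq S$ be finite and non-empty, of diameter less than $W$, and written with exponents below $p$. Choose $v,v'\in S$ with $\beta^p(v-v')$ positive and sufficiently small. Then $(P+\beta^pv)\cup(P+\beta^pv')$ is a subset of $S$ with $2|P|$ elements and diameter less than $W$. Starting from $P=\{0\}$, we obtain $k=\infty$. Theorems~\ref{thm:main} and~\ref{thm:dimension} give the consequences.

\emph{The finite case.} Suppose that $\beta$ is a Pisot number or $\beta\ge m+1$. Then
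\[
G=\big((S-S)\cap(-W,W)\big)\cup\{-\infty,\infty\}
\]
is finite, and hence so is $k$. For $L=(L_0,\dots,L_k)$ and $U\in G^k$ put
\[
\eta(L)(U)=\sup_{\sigma\in L_0}\ \min_{i\in[k],\,\tau\in L_i}\big(U_i+c(\sigma,\tau)\big),
\]
computed in $[-\infty,\infty]$. Fix $(\rho,K)\in C_k$ and $r\in[0,1)$, and let $t=\beta^{|\rho|}Wr$ and $u_i=u(K_i)$. Then $\theta_k(L)(\rho,K)>r$ holds if and only if
\[
\exists\sigma\in L_0\ \forall i\in[k]\ \forall\tau\in L_i\colon\quad u_i+c(\sigma,\tau)>t .
\]
This condition is unchanged if we replace $u_i$ by $-\infty$ when $u_i\le t-W$, and by $\infty$ when $u_i>t$. The remaining entries lie in $S\cap(t-W,t]$. Let $u^*$ be one of them, or $0$ if there is none. Subtracting $u^*$ from all entries gives a tuple $U\in G^k$, independent of $L$, with
\[
\theta_k(L)(\rho,K)>r\iff\eta(L)(U)>t-u^* .
\]
Strict inequalities of this kind pass to joins over sets of tuples $L$. So Lemma~\ref{lem:embed} embeds $\K_k$ into $[-\infty,\infty]^{G^k}$. The equation of Theorem~\ref{thm:main} thus becomes a system of $|G|^knk^n$ equations over the extended reals.
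\end{proof}

\begin{example}
For an integer $\beta$ the index is $2+\lceil m/(\beta-1)\rceil$, since $S=\mathbb N$ when $\beta\le m+1$. For $m=1$ we obtain the discounted Hamming distance on two letters. Its index is $3$ for every discount $1/\beta\le\frac12$. The index is finite for the discount $(\sqrt5-1)/2$, and infinite for the discounts $\frac35$ and $\frac23$ on either side of it.
\end{example}

\section{Concluding Remarks, Related and Future Work}

The fixpoint characterization of \cite{bgkm} extends on the powerset exactly to the distances of pointwise type, and on colourings exactly to the distances of finite index. The index is the least number of colours. When finitely many equations suffice, it is also the base of their exponential growth.

\subsection*{Related work}

The method of Galois connections and compatibility, the case $h_a=\mathrm{id}$ of the equation in Theorem~\ref{thm:powerset}, and the distributivity argument behind it are due to Beohar et al.\ \cite{bgkm}. Their method has since been developed for coalgebras in Eilenberg-Moore categories \cite{stacs} and used to extract witnesses from games \cite{km}. Forster et al.\ \cite{graded} study the existence of characteristic logics for trace metrics through graded monads. Their impossibility theorem concerns logics for probabilistic systems, whereas our lower bounds concern the behaviour universe.

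Fahrenberg and Legay \cite{fl} obtain fixpoint equations for all recursively specified trace distances. As noted in \cite{flq}, the lattices involved are infinite for most of the usual examples. Their equations start from a chosen recursion. The index depends on $D$ alone and gives a necessary condition as well as a sufficient one.

Several ingredients are classical. Tests adapt the Myhill-Nerode argument, and the coarsest compatible refinement of an abstraction is a complete shell in the sense of \cite{grs}. Unions of left quotients belong to Conway's theory of factorizations \cite{conway}. Counting them across a cut is also the idea behind boolean-width \cite{btv}. Lemma~\ref{lem:test}(2) uses the standard example of \cite{dm}. Restricting attention to a bounded window of costs, as in Theorem~\ref{thm:discount}, follows the determinization of discounted-sum automata by Boker and Henzinger \cite{bh}. For real discount factors and Pisot numbers in that setting, see \cite{boker}.

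\subsection*{Future work}

Our lower bounds apply to characterizations that work for all transition maps. A particular system, or a restricted class such as the deadlock-free systems, may admit smaller ones. The proof of Theorem~\ref{thm:plain}, in particular, uses deadlocks. We have not determined the polynomial factor in Theorem~\ref{thm:dimension} for each $D$. By Example~\ref{ex:infinite}, finiteness of $\dim\K_k$ must be checked separately, and a simple criterion for it would be useful. Finally, we have kept the conventions of \cite{bgkm} that traces are finite and that words of different lengths have distance $1$. Edit distances and limit-average distances therefore remain to be treated.

\end{document}
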